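\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\newcommand{\Spec}{\mathop{\mathrm{Spec}}\nolimits}
\newcommand{\ind}{\mathop{\mathrm{ind}}\nolimits}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\GL}{\mathop{\mathit{GL}}\nolimits}
\newcommand{\SL}{\mathop{\mathit{SL}}\nolimits}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{{\mathbb G_a}}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\tG}{\widetilde G}
\newcommand{\qed}{\unskip\nobreak\hfill\hbox{ $\Box$}}

\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\theorembodyfont{\normalfont}
\newtheorem{Remark}[subsection]{Remark}
\newtheorem{Problem}[subsection]{Problem}
\newtheorem{Example}[subsection]{Example}
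\newtheorem{Definition}[subsection]{Definition}

\begin{document}
\title{Subgroups with finitely generated cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy
\begin{abstract}
Let $H$ be a subgroup scheme of an affine algebraic group scheme $G$ in
positive characteristic. We determine when $H^*(H,A)$ is finitely generated for
every finitely generated commutative algebra $A$ on which $G$ acts. This happens
precisely when $H$ is parabolic in a reductive subgroup scheme of $G$.
The proof rests on a fixed point theorem for unipotent groups acting on
varieties whose structure sheaf has finite dimensional cohomology.
\end{abstract}

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$.
Our group schemes are affine and of finite type over $k$, and subgroup schemes
are closed. An algebraic group is a reduced group scheme. We call a group
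scheme $R$ \emph{reductive} if the algebraic group $R^0_\red$ is reductive.
These are the geometrically reductive group schemes.
By a \emph{$G$-algebra} we mean a finitely generated commutative $k$-algebra
with a rational action of $G$ by algebra automorphisms.

In \cite{vdK} van der Kallen asked which group schemes $G$ have a finitely
generated cohomology ring $H^*(G,A)$ for every $G$-algebra $A$.
Degree zero already forces $G$ to be reductive, compare Popov \cite{Popov}.
Van der Kallen conjectured that reductivity suffices, and proved this for
$\SL_2$. Finite groups and finite group schemes had been treated by Evens
\cite{Evens} and by Friedlander and Suslin \cite{FS}. The conjecture is now a
theorem of Touz\'e and van der Kallen \cite{TvdK}. For later work over other base
rings, and with groupoids, see \cite{vdK base}, \cite{Lau}.

But invariant theory is not confined to reductive groups. The other groups
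tend to occur as subgroups $H$ of a larger group $G$ which acts on the algebra.
Indeed the method of \cite{vdK} depends on the finite generation of
$A^U$, for $U$ a maximal unipotent subgroup of a reductive $G$.
The subgroups $H$ for which $A^H$ is always finitely generated are the subject
of the theory of Grosshans \cite{Grosshans}. No classification of them is known.
See \cite{Berczi} for an account of partial results.

We pose the question of \cite{vdK} in this relative form, for the whole
cohomology ring. Two kinds of subgroups are known to behave well.
Reductive ones do so by \cite{TvdK}. And if $P$ is a parabolic subgroup of a
connected reductive algebraic group $G$, then $H^*(P,A)=H^*(G,A)$ by
\cite{CPSvdK}. Our main result is that every example is a combination of
these two. So the cohomological problem, unlike the one in degree zero, has a
complete answer.

\begin{Theorem}[Cohomological invariant theory of subgroups]\label{main}
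Let $H$ be a subgroup scheme of a group scheme $G$. The following are equivalent.
\begin{enumerate}
\item\label{all} For every $G$-algebra $A$ the $k$-algebra $H^*(H,A)$ is
finitely generated.
\item\label{linear} For every finite dimensional $G$-module $V$ and every $i$,
the module $H^i(H,S^*(V))$ is finitely generated over $S^*(V)^H$.
\item\label{parabolic} There is a reductive subgroup scheme $R$ of $G$, containing
$H$, for which $R/H$ is projective.
\end{enumerate}
If they hold, then $H^*(H,A)$ is a finitely generated $H^*(R,A)$-module.
\end{Theorem}

\begin{Remark}
For a connected algebraic group $H$, condition \ref{parabolic} says that $H$ is a
parabolic subgroup of a connected reductive subgroup of $G$.
(Replace $R$ by $R^0_\red$.)
The case $H=G$ of the theorem recovers the characterization of reductive group
schemes given above, and shows that polynomial rings suffice as a test.
That \ref{parabolic} implies \ref{all} is a quick consequence of \cite{TvdK}.
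Our contribution is the converse. For reductive $G$ a single well chosen
algebra decides the matter, see corollary \ref{one}.
\end{Remark}

\begin{Example}
Let $G=\SL_3$, with maximal torus $T$ and simple roots $\alpha$, $\beta$.
Put $H=TU_\alpha U_{\alpha+\beta}$. A vector fixed by $T$ and a root subgroup
is also fixed by the opposite root subgroup, so $A^H=A^G$ for every
$G$-algebra $A$. Thus degree zero is as well behaved as can be.
But $H$ is not parabolic and lies in no proper reductive subgroup scheme of $G$.
So $H^*(H,A)$ is not always finitely generated.
\end{Example}

After a reduction, the theorem comes down to a statement about homogeneous spaces.
This is our second main result.

\begin{Theorem}\label{homogeneous}
Let $H$ be a subgroup scheme of a group scheme $G$. Then $H^*(G/H,\cO)$ is
finite dimensional if and only if $G/H$ is projective.
\end{Theorem}

The point is that only the structure sheaf is involved. Criteria for properness
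in terms of the cohomology of all coherent sheaves are classical, see
\cite{GL}. Taking $k[G]$ as coefficients, one also gets a converse to the
restriction theorem of \cite{CPSvdK}: if $H^*(G,M)\cong H^*(H,M)$ for all
$G$-modules $M$, then $G/H$ is projective.

To prove theorem \ref{homogeneous} we need a fixed point of a Borel subgroup.
As we do not yet know that the space is complete, Borel's fixed point theorem is
not available. We use the following substitute.

\begin{Theorem}[Fixed points]\label{fixed}
Let a connected unipotent algebraic group act on a nonempty quasi-projective
scheme $X$ over $k$. If $H^*(X,\cO)$ is finite dimensional, then there is a fixed
point.
\end{Theorem}

The idea is that in characteristic $p$ a unipotent group has many finite
$p$-subgroups, and that Smith theory applies to coherent cohomology once
Frobenius is inverted. The arguments are adapted from the theory of
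transformation groups. Proposition \ref{smith} is the analogue of the
Smith--Floyd inequality \cite[Ch.~III]{Bredon}, and proposition \ref{free} is a
crude analogue of the bounds of Carlsson \cite{Carlsson} for free actions.
For Smith theory in \'etale cohomology see Serre \cite{Serre}, and for
unipotent actions on complete varieties see Horrocks \cite{Horrocks}.

\begin{Remark}\label{sharp}
Theorem \ref{fixed} fails for tori. If $k$ is not algebraic over a finite field,
take a line bundle of degree zero and infinite order on an elliptic curve $E$,
and remove the zero section. The result has the same $H^*(\cO)$ as $E$, and
$\Gm$ acts freely on it. Theorem \ref{fixed} also fails in characteristic zero.
There the universal vector extension of $E$ has $H^*(\cO)=k$, see \cite{Brion},
and $\Ga$ acts freely on it. We do not know if theorems \ref{main} and
\ref{homogeneous} hold in characteristic zero. See problem \ref{char0}.
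\end{Remark}

\section{Recollections}
Our general references for group schemes are \cite{DG} and \cite{Jantzen}.
Points are $k$-points. A variety is a reduced quasi-projective scheme over $k$,
not necessarily irreducible, and closed subsets are given their reduced
structure. The dual of a module $V$ is written $V^\#$.

\subsection{Quotients}\label{quotients}
If $H$ is a subgroup scheme of $G$, then $G/H$ is a quasi-projective scheme and
$G\to G/H$ is faithfully flat. Let $H$ act on $k[G]$ by right translation. Then
$$H^i(H,k[G])=R^i\ind_H^Gk=H^i(G/H,\cO)$$
as modules over $k[G]^H$, see \cite[I 4.10, I 5.12]{Jantzen}.

Suppose $G$ is a connected reductive algebraic group. Then $G/H$ is affine if
and only if $H$ is reductive. For reduced $H$ this is in
\cite{Richardson}. The general case follows because $G/H^0_\red\to G/H$ is finite
and surjective.

We use the theorem of Touz\'e and van der Kallen in the following form.

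\begin{Theorem}[\cite{TvdK}]\label{CFG}
Let $R$ be a reductive group scheme, $A$ an $R$-algebra, and $M$ a finitely
generated $A$-module with a compatible action of $R$. Then $H^*(R,A)$ is a
finitely generated $k$-algebra and $H^*(R,M)$ is a finitely generated module
over it.
\end{Theorem}

\subsection{Inverting Frobenius}\label{perfect}
Let $X$ be a quasi-projective scheme over $k$. Let $\cO^\infty$ be the direct
limit of $\cO\to\cO\to\cdots$, where each arrow is $a\mapsto a^p$.
It is a sheaf of $k$-algebras through the first term. On an affine open
subset $V$ its ring of sections is
$$k[V]^\infty=\bigcup_{s\geq0}k[V_\red]^{1/p^s}.$$
In this ring every element has a unique $p$th root, and its spectrum is
homeomorphic to $V$. We put
$$\cH^i(X)=H^i(X,\cO^\infty)=\varinjlim H^i(X,\cO),\qquad
h(X)=\sum_i\dim_k\cH^i(X).$$
These depend only on $X_\red$, and $\cH^i(X)=0$ for $i>\dim X$.
One may compute $\cH^*(X)$ with the alternating \v Cech complex $C(X)$ of
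$\cO^\infty$ for any finite affine open cover. The maps in the direct system are
semilinear over an automorphism of $k$. Therefore
\begin{equation}\label{bound}
h(X)\leq \dim_kH^*(X,\cO).
\end{equation}

Suppose $h(X)$ is finite. Then so is $h$ of every connected component of $X$.
If $X$ is nonempty and connected, then $\cH^0(X)=k$, as this is a reduced finite
dimensional $k$-algebra without nontrivial idempotents. If $X$ is affine, then
$X$ is a finite set.

\subsection{Finite groups}\label{finite groups}
Let a finite $p$-group $\Gamma$ act on a variety $X$. There is a finite cover of $X$
by $\Gamma$-stable affine open subsets $V$, and the $\Spec k[V]^\Gamma$ glue to
a variety $X/\Gamma$ of the same dimension as $X$.
For such a cover $C(X)$ is a bounded complex of $k\Gamma$-modules, and
$C(X)^\Gamma$ computes $\cH^*(X/\Gamma)$. We have the hypercohomology
spectral sequence
\begin{equation}\label{hyper}
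E_2^{ij}=H^i(\Gamma,\cH^j(X))\Rightarrow H^{i+j}(\Gamma,C(X)).
\end{equation}

Projective $k\Gamma$-modules are injective. If $C$ is a bounded complex of such
modules, then $H^*(\Gamma,C)=H^*(C^\Gamma)$.
As $k$ is the only simple $k\Gamma$-module, a finite dimensional module $M$
satisfies
\begin{equation}\label{length}
\dim H^i(\Gamma,M)\leq \dim M\cdot\dim H^i(\Gamma,k).
\end{equation}
For $\Gamma=(\Z/p)^n$ with $n\geq1$ one has
$\dim H^i(\Gamma,k)=\binom{n+i-1}{i}$.

\section{Proof of Theorem \ref{fixed}}
The advantage of $\cO^\infty$ over $\cO$ is that the trace behaves
as well as it does in topology.

\begin{Lemma}\label{trace}
Let a finite $p$-group $\Gamma$ act on an affine variety $V$. Put $A=k[V]^\infty$ and
$\Tr=\sum_{\sigma\in\Gamma}\sigma$. Let $I$ be the ideal of those elements
of $A$ that vanish at every point with nontrivial stabilizer.
\begin{enumerate}
\item One has $I^\Gamma=\Tr(I)$.
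\item If $\Gamma$ has order $p$, then $I$ is a free $k\Gamma$-module.
\item If all stabilizers are trivial, then $A$ is a projective $k\Gamma$-module.
\end{enumerate}
\end{Lemma}
\paragraph{Proof}
Consider the ideal $J=\Tr(A)$ of $A^\Gamma$. It is a radical ideal,
because $c^{p^s}=\Tr(b)$ implies $c=\Tr(b^{1/p^s})$.
Let $x$ be a point with trivial stabilizer. There is a function with value one
at $x$ and value zero on the rest of its orbit. The trace of that function has
value one at $x$. So the common zeros of $J$ all have nontrivial stabilizer,
and $I\subseteq\sqrt{JA}$ by the Nullstellensatz.
As $A$ is integral over $A^\Gamma$, lying over gives
$\sqrt{JA}\cap A^\Gamma=\sqrt J=J$. Thus $I^\Gamma\subseteq J$.

Now let $a\in I^\Gamma$. Then $a^{1/p}$ also lies in $I^\Gamma$, so that
$a^{1/p}=\Tr(b)$ for some $b\in A$. It follows that
$a=\Tr(a^{(p-1)/p}\,b)\in\Tr(I)$. This proves the first part.

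If $\Gamma=\langle\sigma\rangle$ has order $p$, then $k\Gamma=k[t]/(t^p)$ with
$t=\sigma-1$, and $\Tr=t^{p-1}$. Every module over this ring is a direct sum of
cyclic modules. By the first part the kernel of $t$ on $I$ equals $t^{p-1}I$.
So all cyclic summands of $I$ are free.

If all stabilizers are trivial, then $I=A$ and $1=\Tr(b)$ for some $b$.
So the identity of $A$ is the sum of the $\Gamma$-conjugates of
multiplication by $b$. By Higman's criterion $A$ is projective.\qed

\begin{Proposition}\label{smith}
If a finite $p$-group $\Gamma$ acts on a variety $X$, then
$h(X^\Gamma)\leq h(X)$.
\end{Proposition}
\paragraph{Proof}
If $N$ is a normal subgroup of $\Gamma$, then $X^\Gamma=(X^N)^{\Gamma/N}$.
So by induction we may assume $\Gamma$ has order $p$. We may also assume that
$h(X)$ is finite. Take a cover as in \ref{finite groups} and intersect it with
$X^\Gamma$. Restriction gives an exact sequence of bounded complexes
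$$0\to C'\to C(X)\to C(X^\Gamma)\to0.$$
The terms of $C'$ are free over $k\Gamma$ by lemma \ref{trace}.
So $H^m(\Gamma,C')$ vanishes for large $m$, and for large $m$ we get
$$H^m(\Gamma,C(X))\cong H^m(\Gamma,C(X^\Gamma))
\cong\bigoplus_jH^{m-j}(\Gamma,k)\otimes\cH^j(X^\Gamma).$$
The second isomorphism holds because $\Gamma$ acts trivially on $C(X^\Gamma)$.
All $H^i(\Gamma,k)$ with $i\geq0$ are one dimensional.
So the right hand side has dimension $h(X^\Gamma)$.
The left hand side has dimension at most $h(X)$, by (\ref{hyper}) and
(\ref{length}).\qed

\paragraph{}
The proposition does not prevent $X^\Gamma$ from being empty.
For that we need a large group.

\begin{Proposition}\label{free}
Let $X$ be a nonempty connected variety of dimension $d$, with $h(X)$ finite.
If $\Gamma=(\Z/p)^n$ acts on $X$ with trivial stabilizers, then
$n\leq(d+1)h(X)$.
\end{Proposition}
\paragraph{Proof}
We may assume $n\geq1$. By lemma \ref{trace} the terms of $C(X)$ are projective.
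So the abutment of (\ref{hyper}) is $\cH^*(X/\Gamma)$, which vanishes
in degrees above $d$. In particular $E_\infty^{d+1,0}=0$.

Write $b_i=\binom{n+i-1}{i}$. The $b_i$ are nondecreasing. As $\cH^0(X)=k$, the
term $E_2^{d+1,0}$ has dimension $b_{d+1}$. It lies on the bottom row, so it must
be killed by the incoming differentials. These start at the
$E_r^{d+1-r,r-1}$ with $2\leq r\leq d+1$. Using (\ref{length}) we find
$$b_{d+1}\leq\sum_{r=2}^{d+1}b_{d+1-r}\dim\cH^{r-1}(X)\leq b_d\,h(X).$$
But $b_{d+1}/b_d=(n+d)/(d+1)$.\qed

\paragraph{}
In view of (\ref{bound}), theorem \ref{fixed} follows when the next result is
applied to $X_\red$. We will need the full statement later.

\begin{Proposition}\label{locus}
Let a connected unipotent algebraic group $U$ act on a nonempty variety $X$
with $h(X)$ finite. Then $X^U$ is nonempty and $h(X^U)\leq h(X)$.
\end{Proposition}
\paragraph{Proof}
Among the nonempty closed $U$-stable subsets of $X$ on which $h$ is finite,
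choose a minimal one, say $Y$. It is connected, because $U$ preserves its
connected components. We claim that $U$ acts trivially on $Y$.

Let $K$ be the closed normal subgroup consisting of the elements that
fix all points of $Y$. Suppose $K\neq U$. Then $U/K$ is a connected unipotent
group of positive dimension, so its center contains a copy of $\Ga$.
As $k$ is infinite, $\Ga(k)$ contains a subgroup $\Gamma\cong(\Z/p)^n$ with
$n>(\dim Y+1)h(Y)$. The group $\Gamma$ lies in $U(k)/K(k)$, so it acts
faithfully on $Y$. By proposition \ref{free} some $\sigma\neq1$ in $\Gamma$ has
a fixed point. Then $Y^\sigma$ is nonempty, closed, and different from $Y$.
It is $U$-stable because $\sigma$ is central. And $h(Y^\sigma)$ is finite by
proposition \ref{smith}. This contradicts the choice of $Y$.
So the claim holds and $X^U$ is nonempty.

As $X$ is noetherian, $X^U$ is the common fixed point set of finitely many
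elements of $U(k)$. The group $U(k)$ is nilpotent and its exponent is a power of
$p$. So these elements generate a finite $p$-group, to which we may apply
proposition \ref{smith}.\qed

\section{Homogeneous spaces}

\subsection{Proof of theorem \ref{homogeneous}}
A projective scheme has finite dimensional coherent cohomology. Conversely,
assume that $H^*(G/H,\cO)$ is finite dimensional. Put $L=G^0_\red$.
It has finitely many orbits on the points of $G/H$, and $G(k)$ permutes them
transitively. So they are all closed, and they are the connected components of
$(G/H)_\red$. Let $X$ be one of them. By (\ref{bound}) we know that $h(X)$ is finite.
As $G/H$ is quasi-projective, it is enough to show that $X$ is complete.

Choose a Borel subgroup $B=TU$ of $L$, with $T$ a maximal torus and $U$ the
unipotent part. By proposition \ref{locus} there is a point $x$ in $X^U$, and
$h(X^U)$ is finite. We claim that $X^U$ is the single orbit $Tx$.

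As $T$ normalizes $U$, we have $Tx\subseteq X^U$. Let $S$ be the reduced
stabilizer of $x$ in $L$, and let $gx\in X^U$ with $g\in L(k)$.
Then $U$ and $g^{-1}Ug$ both lie in $S$. They are maximal connected unipotent
subgroups of $L$, hence of $S^0$. So they are conjugate in $S^0$
\cite[21.3]{Humphreys}, say $g^{-1}Ug=sUs^{-1}$. Then $gs$ lies in the
normalizer of $U$, which is $B$ by \cite[23.1]{Humphreys}.
Thus $gx=gsx\in Bx=Tx$, as claimed.

An orbit of a torus is affine and connected. As $h(Tx)$ is finite,
$Tx$ must be a single point, see \ref{perfect}. So $B$ fixes $x$.
Then $X$ is an image of the complete variety $L/B$.\qed

\paragraph{}
To get from here to theorem \ref{main} we must allow nonconstant functions on
the homogeneous space. We will factor it through its observable hull, in the
sense of \cite{BHM}. No finite generation is assumed for the ring of functions.

\begin{Lemma}\label{koszul}
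Let $X$ be a nonempty variety and let $M=H^d(X,\cO)$ be its highest nonzero
cohomology group. If $f_1,\ldots,f_m\in H^0(X,\cO)$ have no common zero, then
$M=\sum_jf_jM$.
\end{Lemma}
\paragraph{Proof}
The Koszul complex $0\to K_m\to\cdots\to K_1\to K_0\to0$ of the $f_j$ is an
exact complex of free $\cO$-modules. Let $Z_j$ be the kernel of
$K_j\to K_{j-1}$. Then $Z_m=0$, and we have exact sequences
$0\to Z_{j+1}\to K_{j+1}\to Z_j\to0$. By descending induction on $j$ we get
$H^i(X,Z_j)=0$ for $i>d$. In particular $H^{d+1}(X,Z_1)=0$. So
$H^d(X,K_1)\to H^d(X,K_0)$ is surjective.\qed

\begin{Proposition}\label{hull}
Let $H$ be a subgroup scheme of a connected reductive algebraic group $\tG$.
Put $D=k[\tG]^H$ and assume that every $H^i(\tG/H,\cO)$ is a finitely generated
$D$-module. Then there is a reductive subgroup scheme $R$ of $\tG$, containing $H$,
so that
\begin{enumerate}
\item $R/H$ is projective,
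\item $V^R=V^H$ for every finite dimensional $\tG$-module $V$.
\end{enumerate}
\end{Proposition}
\paragraph{Proof}
Let $\tG$ act on $D$ by left translation. If $W$ is a finite dimensional
submodule of $D$, let $w\in W^\#$ be evaluation at the identity. Its
scheme theoretic stabilizer $R_W$ contains $H$, and it shrinks when $W$ grows.
Choose $W$ so that $R=R_W$ is as small as possible. Each $f\in D$ lies in a
finite dimensional submodule $W'\supseteq W$. One has $R_{W'}=R$ and
$f(g)=\langle gw',f\rangle$. So $f$ is invariant under right translation by $R$.
This shows that $D=k[\tG]^R$. If $v\in V^H$, then the matrix coefficients
$g\mapsto\langle gv,\phi\rangle$ with $\phi\in V^\#$ lie in $D$.
So $R$ fixes $v$, which proves the second assertion.

Put $X=\tG/H$ and $Y=\tG/R$. Both are irreducible varieties with $D$ as their
ring of global functions. The variety $Y$ is the orbit of $w$ in $W^\#$, so it
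is quasi-affine. We will show that it is affine.
Choose $f_1,\ldots,f_m\in D$ so that the open sets $Y_{f_j}$ are affine and
cover $Y$. By \cite[II Exercise 2.17]{Hartshorne} it suffices to show that the
ideal $I$ generated by the $f_j$ is all of $D$.

Let $M$ be the highest nonzero $H^d(X,\cO)$, and let $J$ be its annihilator in
$D$. This ideal is stable under $\tG(k)$, which acts transitively on $X$.
So if $J$ were nonzero, it would contain finitely many functions without a
common zero on $X$. Then lemma \ref{koszul} would give $M=JM=0$. Therefore $J=0$.
On the other hand the $f_j$ have no common zero on $X$, so $M=IM$ by the same
lemma. As $M$ is finitely generated, Nakayama's lemma provides an element of
$1+I$ that annihilates $M$. This element lies in $J$, so it is zero. Thus $I=D$.

Now that $Y$ is affine, $R$ is reductive by \ref{quotients}.
Pull back $X\to Y$ along the flat map of affine schemes $\tG\to Y$.
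The map $(g,rH)\mapsto(grH,g)$ identifies $\tG\times R/H$ with
$X\times_Y\tG$. So flat base change gives
$$H^i(X,\cO)\otimes_Dk[\tG]\cong k[\tG]\otimes_kH^i(R/H,\cO)$$
as $k[\tG]$-modules. The left hand side is finitely generated. So each
$H^i(R/H,\cO)$ is finite dimensional. Only finitely many of them are nonzero,
and theorem \ref{homogeneous} tells us that $R/H$ is projective.\qed

\begin{Definition}
Call a $G$-algebra $A$ \emph{generically principal} if there is $f\in A^G$ so
that $A_f\neq0$ and $\Spec A_f$ is a principal $G$-bundle over
$\Spec (A_f)^G$. For example $k[G]$ is generically principal. For $G=\SL_n$ so
is the coordinate ring of $n$ or more copies of the defining representation,
with a determinant as $f$.
\end{Definition}

\begin{Lemma}\label{generic}
Let $H$ be a subgroup scheme of $G$ and let $A$ be a generically principal
$G$-algebra. If $H^i(H,A)$ is a finitely generated $A^H$-module, then
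$H^i(G/H,\cO)$ is a finitely generated $k[G]^H$-module.
\end{Lemma}
\paragraph{Proof}
Let $A'$ denote $A_f$ with trivial action. It is flat over $A^G$.
The bundle becomes trivial over $A'$, so that
$A\otimes_{A^G}A'\cong k[G]\otimes_kA'$ as $A'$-algebras with $G$ action.
The Hochschild complex commutes with flat base change. Hence
$H^i(H,k[G])\otimes_kA'$ is finitely generated over $k[G]^H\otimes_kA'$.
Now reduce modulo a maximal ideal of $A'$ and use \ref{quotients}.\qed

\subsection{End of proof of theorem \ref{main}}
In a finitely generated graded commutative algebra each homogeneous component is
a finitely generated module over the part of degree zero. So \ref{all} implies
\ref{linear}.

Assume \ref{linear}. We first realize $G$ as the stabilizer of a vector.
Embed $G$ in some $\GL_m$. By Chevalley's theorem \cite[II \S2, 3.5]{DG} it is the
scheme theoretic stabilizer of a line $kv$ in a finite dimensional $\GL_m$-module
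$V$. Say $G$ acts on this line through the character $\chi$.
Put $\tG=\GL_m\times\Gm$, where the second factor acts on $V$ by scalars.
Then $g\mapsto(g,\chi(g)^{-1})$ identifies $G$ with the stabilizer of $v$ in $\tG$.

Let $E$ be the vector space of triples $(x,t,u)$, where $x$ is an $m\times m$
matrix and $t$, $u$ are scalars. Let $(g,s)\in\tG$ act linearly on $E$ by
$$(x,t,u)\mapsto(xg^{-1},\,ts^{-1},\,us\det g).$$
The function $f=tu\det x$ is invariant. The map $(x,t,u)\mapsto((x,t),f)$
identifies the locus $f\neq0$ with $\tG\times\Gm$, on which $\tG$ acts by right
translation in the first factor. So $S^*(E^\#)$ is a generically principal
$\tG$-algebra. Apply \ref{linear} to the $G$-module $E^\#$. By lemma
\ref{generic} the hypothesis of proposition \ref{hull} is satisfied. We get a
reductive $R\supseteq H$ with $R/H$ projective. As $H$ fixes $v$, so does $R$.
This means that $R$ lies in $G$, and \ref{parabolic} holds.

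Finally assume \ref{parabolic} and let $A$ be a $G$-algebra.
By the tensor identity $R^j\ind_H^RA=A\otimes H^j(R/H,\cO)$. So the spectral
sequence for induction \cite[I 4.5, I 4.8]{Jantzen} reads
$$E_2^{ij}=H^i(R,A\otimes H^j(R/H,\cO))\Rightarrow H^{i+j}(H,A).$$
This is a spectral sequence of modules over $H^*(R,A)$, which acts on the abutment
through restriction. As $R/H$ is projective, there are only finitely many nonzero
rows and each $H^j(R/H,\cO)$ is finite dimensional. By theorem \ref{CFG} the ring
$H^*(R,A)$ is finitely generated and each row is a noetherian module over it.
Then $H^*(H,A)$ is also a noetherian module over it. So \ref{all} holds, and so
does the last assertion of the theorem.\qed

\begin{Corollary}\label{one}
Let $H$ be a subgroup scheme of a connected reductive algebraic group $G$, and
let $A$ be any one generically principal $G$-algebra. The following are equivalent.
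\begin{enumerate}
\item $H^*(H,A)$ is finitely generated.
\item Each $H^i(H,A)$ is a finitely generated $A^H$-module.
\item $G/H$ is proper over an affine variety.
\item $H^*(H,A_1)$ is finitely generated for every $G$-algebra $A_1$.
\end{enumerate}
\end{Corollary}
\paragraph{Proof}
Clearly 4 implies 1 and 1 implies 2. If 2 holds, then lemma \ref{generic}
shows that the hypothesis of proposition \ref{hull} holds with $\tG=G$.
If 3 holds, then that hypothesis holds by the finiteness theorem for proper maps.
In either case we get a reductive $R$ with $R/H$ projective.
Then $G/H\to G/R$ is a proper map to an affine variety, which gives 3.
And theorem \ref{main} gives 4.\qed

\begin{Problem}\label{char0}
Is theorem \ref{homogeneous} true in characteristic zero? The arguments that
derive theorem \ref{main} from it do not depend on the characteristic.
But by remark \ref{sharp} one cannot hope to go through theorem \ref{fixed}.
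\end{Problem}

\begin{Problem}
One may replace the inclusion of $H$ in $G$ by an arbitrary homomorphism.
In the extreme case $G=1$ this asks for which group schemes $H$ the ring
$H^*(H,k)$ is finitely generated. Our method does not reach this case, because
proposition \ref{smith} needs a space of finite cohomological dimension.
\end{Problem}

\end{document}
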